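\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}{Question}

\newcommand\R{{\mathbb R}}
\newcommand\LL{{\mathcal L}}
\newcommand\HH{{\mathcal H}}
\newcommand\GG{{\mathcal G}}
\newcommand\mm{{\mathfrak m}}
\newcommand\htop{h_{\rm top}}
\newcommand\id{\mathrm{id}}
\newcommand\one{\mathbf 1}
\DeclareMathOperator{\var}{var}

\title{On entropy locking for piecewise monotone maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study families of piecewise monotone maps whose branches are fixed and whose discontinuity points move. Under a transitivity assumption, we prove that the topological entropy is constant in such a family if and only if a single homeomorphism conjugates all of its members to maps of constant slope. For smooth expanding families, we prove that the topological entropy is constant if and only if the entropy of the absolutely continuous invariant measure is constant. This can happen for only two reasons: the conjugacy is smooth, or neutral matching holds for almost every parameter.
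\end{abstract}

\maketitle

\section{Introduction}

The topological entropy of a piecewise continuous, piecewise monotone map is the exponential growth rate of the number of laps of its iterates~\cite{MSz,MZ}. Moving a discontinuity point changes the symbolic dynamics, so one expects the entropy to change too. In several families it does not. Botella-Soler, Oteo, Ros, and Glendinning~\cite{BORG} found intervals of constant Lyapunov exponent in a piecewise affine family. They conjectured that the topological entropy is also constant on these intervals, and treated some cases. Cosper and Misiurewicz~\cite{CM} and Bruin, Carminati, Marmi, and Profeti~\cite{BCMP} proved this ``entropy locking'' on many intervals in piecewise affine families. In~\cite{BCMP} it is traced to \emph{neutral matching}: the two orbits of the discontinuity point meet after the same number of steps.

Abrams, Katok, and Ugarcovici proved entropy locking for boundary maps of cocompact Fuchsian groups~\cite{AKU-Rigidity} (see also~\cite{AJLM}) and for $(a,b)$-continued fraction maps on a square of parameters~\cite{AKU}. They used a different mechanism, namely one homeomorphism that conjugates every map in the family to a map of constant slope, and they asked whether matching could be used instead~\cite[Section~3.3]{AKU}. All of these results give sufficient conditions for particular families. Here we show that, for general families, the two mechanisms are also necessary.

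Let $X$ be a circle or a finite union of disjoint compact intervals. Cover $X$ by compact intervals $D_1,\dots,D_m$, and let $g_j:D_j\to X$ be continuous and injective. We call the $g_j$ \emph{branches}. We assume that the overlaps of the $D_j$ are disjoint compact intervals $J_1,\dots,J_p$ in the interior of $X$. Each $J_i$ is the right end of the domain of one branch, $g_i^-$, and the left end of the domain of another, $g_i^+$. A choice of \emph{cuts} $c=(c_1,\dots,c_p)$ with $c_i\in J_i$ divides $X$ into intervals $I_j(c)\subset D_j$, and we set
\[
	f_c(x):=g_j(x)\qquad\text{for }x\in I_j(c).
\]
The values at the cuts play no role. We allow $J_i$ to be a point, and then call $c_i$ a \emph{fixed} cut. The parameter space $\Omega$ consists of those $c$ for which every non-fixed cut $c_i$ is interior to $J_i$. For example, the $(a,b)$-continued fraction maps act on $\R\cup\{\infty\}$, with branches $x+1$, $-1/x$, $x-1$, moving cuts $a$ and $b$, and a fixed cut at $\infty$.

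We use the following form of transitivity.
\begin{enumerate}[\quad(T)]
\item $\htop(f_c)>0$, and there is a finite union $Y_c$ of compact intervals, with the non-fixed cuts in its interior, such that $f_c^N(X)\subset Y_c$ for some $N$ and such that, for every interval $V\subset X$, some finite union $V\cup f_c(V)\cup\dots\cup f_c^n(V)$ is dense in $Y_c$.
\end{enumerate}
When $Y_c=X$ this is strong transitivity with positive entropy. Without an assumption of this kind, a cut could move in a region that carries no entropy.

\begin{thm}\label{main-top}
Suppose that \textup{(T)} holds for all $c\in\Omega$. Then $\htop(f_c)$ is constant on $\Omega$ if and only if there are $\lambda>1$ and a homeomorphism $\psi$ that conjugates every branch $g_j$, on all of $D_j$, to an affine map of slope $\pm\lambda$.
\end{thm}

\begin{cor}\label{boxes}
Under the same assumption, every connected component of the set where $\htop(f_c)$ is locally constant is a product of intervals.
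\end{cor}

For a word $w=(w_1,\dots,w_n)$ we write $|w|=n$ and $g_w=g_{w_n}\circ\dots\circ g_{w_1}$, always restricted to an interval on which it is defined. Our other results concern smooth expanding families, by which we mean the following.
\begin{enumerate}[\quad(E)]
\item No cut is fixed, the branches are $C^2$ and take values in the interior of $X$, and there are $C>0$ and $\kappa<1$ with $|g_w'|^{-1}\le C\kappa^{|w|}$ for all words $w$.
\end{enumerate}
Under (T) and (E), the map $f_c$ has a unique absolutely continuous invariant probability measure (Lemma~\ref{single}). We denote its Lyapunov exponent by $\chi(c)$. By Rokhlin's formula, this is also its measure-theoretic entropy.

\begin{thm}\label{main-smooth}
Suppose that \textup{(E)} holds and that \textup{(T)} holds for all $c\in\Omega$. The following are equivalent:
\begin{enumerate}[\quad\upshape(a)]
\item $\htop(f_c)$ is constant on $\Omega$;
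\item $\chi(c)$ is constant on $\Omega$;
\item one homeomorphism $\psi$ conjugates all branches to affine maps of slope $\pm\lambda$;
\item for all $c,c'\in\Omega$, the ratio $|(f_c^n)'(x)|/|(f_{c'}^n)'(x)|$ is bounded uniformly in $n$ and $x$.
\end{enumerate}
\end{thm}

We say that two continuous injective maps $P,P'$, defined near a point $x$, \emph{merge at $x$} under $f_c$ if there is $n\ge0$ such that $f_c^n\circ P=f_c^n\circ P'$ near $x$ and none of the points $f_c^kP(x)$, $f_c^kP'(x)$ with $k<n$ is a cut. This is an open condition on $(c,x)$. The cut $c_i$ has \emph{neutral matching} if $g_i^-$ and $g_i^+$ merge at $c_i$. In the language of~\cite{KU}, this is a strong cycle whose two sides have equal length. Neutral matching of all cuts makes the entropy locally constant (Proposition~\ref{matching}). Our main result is the converse.

\begin{thm}\label{main-rigid}
Suppose that the assumptions and the equivalent conditions of Theorem~\ref{main-smooth} hold. Then $\psi$ is a $C^2$ diffeomorphism, or all cuts have neutral matching on an open subset of $\Omega$ of full Lebesgue measure. In the second case $\lambda$ is an algebraic integer.
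\end{thm}

Applying these statements to small boxes of parameters, we obtain a description of all plateaus.

\begin{cor}\label{plateaus}
Assume \textup{(E)} and \textup{(T)}, and suppose that no $f_c$ is $C^2$ conjugate to a map of constant slope. Then $\htop(f_c)$ and $\chi(c)$ are locally constant on the same subset of $\Omega$. The parameters at which all cuts have neutral matching form an open, dense subset of full measure in that set.
\end{cor}

\begin{remark}
The first alternative in Theorem~\ref{main-rigid} cannot be dropped. The branches $\beta x$ and $\beta x-1$ give entropy $\log\beta$ wherever the cut is placed, and for transcendental $\beta$ they never match.
\end{remark}

\begin{remark}
Comparing two transfer operators by pairing their eigenvectors is standard in perturbation theory; see~\cite{KL}. What we add in Section~\ref{sec:cut} is a maximum principle for the resulting integral equation. Producing translations from a non-discrete pseudogroup, as in Section~\ref{sec:finite}, is an idea from the work of Nakai~\cite{Nakai} and Rebelo~\cite{Rebelo}, and the finiteness obtained there is a form of the weak separation property~\cite{LN}. The argument with maximal cliques in Section~\ref{sec:rigid} is borrowed from Trahtman's proof of the road coloring theorem~\cite{Trahtman}.
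\end{remark}

\section{Proof of main results}

Throughout, $C$ denotes constants whose value may change. A lap of $f_c^n$ is a maximal open interval whose first $n$ iterates, starting with the interval itself, contain no cut. The results quoted below for interval maps apply to $X$ after cutting it open and placing the pieces side by side.

\subsection{Conjugation to maps of constant slope}

A nonatomic probability measure $\mu$ of full support defines a coordinate $\psi$ on $X$ in which $\mu$ is length. A branch has slope $\pm\lambda$ in this coordinate exactly when $\mu(g_jE)=\lambda\mu(E)$ for all intervals $E$.

\begin{thm}[\cite{Parry,MT,AM,MSz}]\label{slope}
Let $f$ be piecewise continuous and piecewise strictly monotone, with $\htop(f)=\log\lambda>0$. There is a nonatomic probability measure $\mu$ with $\mu(fE)=\lambda\mu(E)$ for every interval $E$ contained in a lap. Conversely, a map of constant slope $\pm\lambda$ with $\lambda>1$ has entropy $\log\lambda$.
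\end{thm}

Let $\mu_c$ be such a measure for $f_c$. Under (T) it gives positive mass to $Y_c\supset f_c^N(X)$, and therefore to every interval. The passage from matching to locking is now short.

\begin{prop}\label{matching}
Let $c\in\prod_i J_i$, and let $f_c$ satisfy \textup{(T)}. Suppose that, for each $i$, the branches $g_i^-$ and $g_i^+$ merge under $f_c$ at all but countably many points of $J_i$. Then all branches have slope $\pm\lambda$ on their whole domains in the coordinate given by $\mu_c$, and the entropy is constant on $\prod_iJ_i$.
\end{prop}

\begin{proof}
For a small interval $E$ near a point of merging,
\[
	\lambda^n\mu_c(g_i^-E)=\mu_c(f_c^ng_i^-E)=\mu_c(f_c^ng_i^+E)=\lambda^n\mu_c(g_i^+E).
\]
So the nonatomic measures $\mu_c\circ g_i^-$ and $\mu_c\circ g_i^+$ agree on $J_i$. On each side of $c_i$ one of them equals $\lambda\mu_c$, and hence both do.
\end{proof}

If all cuts of $f_c$ have neutral matching, the proposition applies once the $J_i$ are shrunk around the $c_i$.

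\subsection{Transfer operators}

We treat the two entropies together, using weights $\omega_j$ and functions $\alpha_j$ on $D_j$:
\[
\beg{array}{lll}
\text{\emph{topological case:}} & \omega_j=1/\lambda, & \alpha_j=0;\\[2pt]
\text{\emph{smooth case}, under (E):}\quad & \omega_j=1/|g_j'|,\quad & \alpha_j=\log|g_j'|-\chi.
\end{array}
\]
Let $BV$ be the space of functions of bounded variation on $X$, modulo changes on countable sets. For $\phi\in BV$ supported in $D_j$, let $\LL_j\phi=(\omega_j\phi)\circ g_j^{-1}$, extended by zero. Put $\LL_c\phi=\sum_j\LL_j(\phi\one_{I_j(c)})$. We write $\omega_w$ for the product of the weights along $w$, and $\LL_w$ for the composition of the operators.

Under (E), the chain rule and a geometric series give
\begin{equation}\label{distortion}
	|g_w''|\le C|g_w'|^2 .
\end{equation}
So $\log|g_w'|$ has variation at most $C|g_wZ|$ on any interval $Z$ of definition. In both cases, therefore, there is $\kappa<1$ with
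\begin{equation}\label{weights}
	\sup\nolimits_Z\omega_w\le C\kappa^{|w|},\qquad \var_Z\omega_w\le C\kappa^{|w|}|g_wZ|.
\end{equation}

\begin{thm}[\cite{LY,HK,Rychlik}]\label{LY}
Let $\LL$ be the Perron--Frobenius operator of a piecewise $C^2$ map that has a uniformly expanding iterate. Then $\var\LL^n\phi\le C\theta^n\var\phi+C\|\phi\|_1$ for some $\theta<1$, and $\LL$ is quasi-compact on $BV$. The eigenvalue $1$ is semisimple, and its eigenspace is spanned by the densities of the ergodic absolutely continuous invariant measures.
\end{thm}

Call a linear functional $\nu$ on $BV$ \emph{continuous} if $\nu(\phi_k)\to0$ whenever $\phi_k$ is bounded in $BV$ and tends to $0$ in $L^1$. By Helly's theorem, nonatomic finite measures are continuous. If $\nu$ is continuous, then $F(x)=\nu(\one_{(t_0,x)})$ is a continuous function, and approximation by step functions gives
\begin{equation}\label{parts}
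	\nu(\phi\one_{(t_0,t)})=\phi(t^-)F(t)-\int_{(t_0,t)}F\,d\phi .
\end{equation}
The equation we study is
\begin{equation}\label{eq}
	\nu(\phi)-\nu(\LL_j\phi)=\int\alpha_j\phi\,dx .
\end{equation}
We say that $\nu$ \emph{solves for $c$} if \eqref{eq} holds for all $j$ and all $\phi$ supported in $I_j(c)$. Let $\alpha^c$ be the function equal to $\alpha_j$ on $I_j(c)$.

\begin{lem}\label{single}
Let $f_c$ satisfy \textup{(T)}. Take $\lambda=e^{\htop(f_c)}$ in the topological case and $\chi=\chi(c)$ in the smooth case.
\begin{enumerate}[\quad\upshape(i)]
\item There is a unique $\phi_c\ge0$ in $BV$ with $\LL_c\phi_c=\phi_c$ and $\|\phi_c\|_1=1$. It is bounded below on $Y_c$ by a positive constant, and $\int\alpha^c\phi_c\,dx=0$.
\item There is a unique functional $\nu_c$ that solves for $c$ and has $\nu_c(1)=1$. It is continuous. In the topological case, $\nu_c=\mu_c$.
\end{enumerate}
\end{lem}

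\begin{proof}
Theorem~\ref{LY} applies to $\LL_c$, in the coordinate given by $\mu_c$ in the topological case. A nonzero fixed function $\phi\ge0$ is bounded below on some interval and satisfies $\phi\circ g_j\ge\omega_j\phi$ on $I_j(c)$. By (T), it is bounded below on $Y_c$ and vanishes elsewhere. Distinct ergodic measures are mutually singular, so there is only one. This proves (i), the last identity being the definition of $\chi(c)$.

It follows that $1-\LL_c$ is invertible on the functions of mean zero, the mean being taken in the coordinate just used. The difference of two solutions vanishes on these functions, which gives uniqueness in (ii). In the topological case $\mu_c$ is a solution. In the smooth case,
\[
	\nu(\phi)=\int\alpha^c\cdot(1-\LL_c)^{-1}\Big(\phi-\phi_c\int\phi\Big)\,dx
\]
is a solution, and we normalize it by adding a multiple of Lebesgue measure. It is bounded on $BV$, and $\nu(\phi)=\nu(\LL_c^n\phi)+O(n\|\phi\|_1)$. Hence $|\nu(\phi)|\le C\theta^n\var\phi+Cn\|\phi\|_1$ for all $n\ge1$, which gives continuity.
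\end{proof}

\subsection{Moving one cut}\label{sec:cut}

In this subsection (T) holds on $\Omega$. We assume that $\htop(f_c)=\log\lambda$ on $\Omega$ in the topological case, and that $\chi(c)=\chi$ on $\Omega$ in the smooth case. The weights $\omega_j$ and the functions $\alpha_j$ are then the same for all parameters.

Fix all cuts but one, $c_i=t$, and write $f_t$, $\phi_t$, $\nu_t$. By an \emph{endpoint} we mean an endpoint of some $I_j$; its orbit is defined by limits from inside $I_j$. Call $t$ \emph{regular} if no forward image of an endpoint equals $t$, and no forward image of the two endpoints at $t$ is an endpoint.

All but countably many $t$ are regular. Indeed, suppose that $t$ is not regular. Then either $t=g_w(e)$ or $g_w(t)=e$ for a word $w$ and an endpoint $e$ that does not move, or else $g_w(t)=t$ with $f_t^{|w|}=g_w$ on one side of $t$. The first two possibilities give countably many values. In the third, $t$ is isolated on that side among the fixed points of $g_w$, because $f_t$ is conjugate to a map of constant slope greater than $1$. This also gives countably many values.

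\begin{lem}\label{flat}
Let $t_0$ be regular. For $t\ne t_0$ close enough to $t_0$, we have $\var_W\phi_t<\inf_W\phi_t$ on the open interval $W$ between $t_0$ and $t$.
\end{lem}

\begin{proof}
Fix $N$. For $t$ near $t_0$, the first $N$ images of the endpoints that do not move are independent of $t$. The first $N$ images of the other two move continuously and stay away from all endpoints. In particular, all of these points avoid a fixed neighborhood of $t_0$.

Each end of a lap $Z$ of $f_t^N$ is carried to an endpoint in fewer than $N$ steps. So some image $f_t^k(Z)$ with $k<N$ is either one of the $I_j$, or joins an endpoint to a different point $f_t^l(e)$ with $e$ an endpoint and $1\le l<N$. Hence the lengths of the laps of $f_t^N$ are bounded below for $t$ near $t_0$. Using \eqref{weights} and $\sup_Z|\phi|\le\var_Z\phi+|Z|^{-1}\|\phi\|_1$, we get
\[
	\var\LL_t^N\phi\le\sum_Z\big(\var_Z(\omega_w\phi)+2\sup\nolimits_Z|\omega_w\phi|\big)\le C\kappa^N\var\phi+C_N\|\phi\|_1,
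\]
where $w$ is the itinerary of $Z$. Choosing $N$ with $C\kappa^N<\frac12$, we see that $\phi_t$ is bounded in $BV$ for $t$ near $t_0$.

Suppose that the lemma fails along a sequence $t_k\to t_0$. By Helly's theorem we may assume that $\phi_{t_k}$ converges pointwise. The limit is nonnegative, has integral $1$, and is fixed by $\LL_{t_0}$. It is therefore $\phi_{t_0}$, which is at least some $\delta>0$ near $t_0$.

Let $N$ be arbitrary again. If $W_0$ is a small enough open interval around $t_0$ and $k$ is large, then the image of each lap of $f_{t_k}^N$ either contains $W_0$ or misses it. The preimages of $W_0$ in the different laps are disjoint, so \eqref{weights} gives
\[
	\var_{W_0}\phi_{t_k}=\var_{W_0}\LL_{t_k}^N\phi_{t_k}\le C\kappa^N\var\phi_{t_k}+C_N|W_0|\sup\phi_{t_k}.
\]
Take $N$ large and then $W_0$ small. For large $k$ the right side is less than $\delta/3$, and then $\inf_{W_0}\phi_{t_k}>\delta/2$. This is a contradiction.
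\end{proof}

\begin{prop}\label{common}
The functional $\nu_c$ does not depend on $c\in\Omega$. It satisfies \eqref{eq} for all $j$ and all $\phi$ supported in $D_j$.
\end{prop}

\begin{proof}
Let $t_0$ be regular, let $\nu=\nu_{t_0}$, and consider the defects
\[
	\Delta_j(\phi)=\nu(\phi)-\nu(\LL_j\phi)-\int\alpha_j\phi\,dx .
\]
These are continuous functionals, and $\Delta_j$ vanishes on functions supported in $I_j(t_0)$. By Lemma~\ref{single}(i),
\[
	\sum_j\Delta_j(\phi_t\one_{I_j(t)})=\nu(\phi_t)-\nu(\LL_t\phi_t)-\int\alpha^t\phi_t\,dx=0 .
\]
For $t>t_0$, the only piece that can contribute is $(t_0,t)$, with the branch $g_i^-$. Let $\Delta$ be the defect of this branch, and put $F(x)=\Delta(\one_{(t_0,x)})$. By \eqref{parts},
\begin{equation}\label{volterra}
	\phi_t(t^-)F(t)=\int_{(t_0,t)}F\,d\phi_t .
\end{equation}
Take $t_1>t_0$ so close that Lemma~\ref{flat} holds on $(t_0,t_1]$, and choose $t\in[t_0,t_1]$ that maximizes $|F|$. If $F(t)\neq0$, then \eqref{volterra} gives $\phi_t(t^-)\le\var_{(t_0,t)}\phi_t$, contrary to the lemma. So $F=0$ on $[t_0,t_1]$, and $\nu$ solves for every parameter in this interval. The same argument works to the left of $t_0$. By uniqueness, $\nu_t$ is locally constant at $t_0$.

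The set $\Sigma$ of interior points of $J_i$ at which $\nu_t$ is not locally constant is thus countable and relatively closed. If it is nonempty, then by Baire's theorem it has an isolated point $t$. A continuous functional that solves for all parameters in an open interval also solves for the ends of that interval. So the values of the functional on the two sides of $t$ both equal $\nu_t$, which is absurd. Hence $\Sigma$ is empty.

We have shown that $\nu_c$ is constant on every coordinate line, and so on $\Omega$. The last claim follows by continuity, since $I_j(c)$ can be made to approach $D_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{main-top}}

If the entropy is constant, then the topological case of Proposition~\ref{common} gives a measure $\mu$ of full support with $\mu(g_jE)=\lambda\mu(E)$ for all intervals $E\subset D_j$. This measure defines $\psi$. The converse is the last part of Theorem~\ref{slope}.\hfill$\square$

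\begin{proof}[Proof of Corollary~\ref{boxes}]
Let $U$ be a component, and let $U_i$ be its projection to the $i$th coordinate. Proposition~\ref{common}, applied to small boxes, shows that $\mu_c$ is a constant $\mu$ on $U$. It also shows that both $g_i^-$ and $g_i^+$ multiply $\mu$ by $\lambda$ on $U_i$. So every $f_c$ with $c\in\prod_iU_i$ has constant slope $\pm\lambda$ for $\mu$, and $U=\prod_iU_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{main-smooth}}

From now on (E) holds, and (T) holds on $\Omega$. Fix a compact box $\Omega'\subset\Omega$. Let $X'$ be $X$ with a small neighborhood of its boundary removed, so that $X'$ is compact and contains all $J_i$ and all $g_j(D_j)$. The set $D_j'=X'\cap\bigcup_{c\in\Omega'}I_j(c)$ has compact closure in the interior of $D_j$. A word $w$ is a \emph{path from $x$} if $x$ lies in the closure of $D'_{w_1}$, the point $g_{w_1}(x)$ lies in the closure of $D'_{w_2}$, and so on. For $c\in\Omega'$, every initial piece of an $f_c$-itinerary in $X'$ is a path.

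There is $\varepsilon>0$ with the following property:
\begin{equation}\label{space}
	\text{if $w$ is a path from $x$, then $g_w$ maps an interval around $x$ onto $B(g_wx,\varepsilon)$.}
\end{equation}
Indeed, $g_j(D_j)$ contains a fixed neighborhood of $g_j(D_j')$, and by (E) the successive pullbacks of the ball have radius at most $C\varepsilon$. By \eqref{distortion}, there is then $\varepsilon_1>0$ such that $g_w$ is defined, with bounded distortion, on $B(x,\varepsilon_1/|g_w'(x)|)$.

Conditions (a) and (c) are equivalent by Theorem~\ref{main-top}.

\smallskip
\emph{Each of \textup{(b)} and \textup{(c)} implies \textup{(d)}.} Let $V=B(x,r)$, and let $w$ be a path from $x$ such that $r|g_w'(x)|$ lies between $\varepsilon_1$ and a fixed smaller positive constant. Then $g_wV$ has length bounded below. Under (c), with $\mu$ the measure defining $\psi$, we obtain
\[
	\log\mu(V)=-|w|\log\lambda+O(1).
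\]
Under (b), let $\nu$ be the functional from the smooth case of Proposition~\ref{common}. Iterating \eqref{eq} gives
\[
	\nu(\phi)-\nu(\LL_w\phi)=\int\big(\log|g_w'|-|w|\chi\big)\phi\,dx .
\]
For $\phi=\one_V/|V|$ the function $\LL_w\phi$ is bounded in $BV$, so
\[
	\nu(\phi)=\log(1/r)-|w|\chi+O(1),
\]
where $\chi>0$. In either case $V$ determines $|w|$ up to a bounded error. Thus two paths from $x$ with comparable derivatives have lengths that differ by a bounded amount.

Now let $w,w'$ be paths from $x$ of equal length, with $|g_w'(x)|\le|g_{w'}'(x)|$. Let $v$ be the shortest prefix of $w'$ with $|g_v'(x)|\ge|g_w'(x)|$. These two derivatives are comparable, so $|w'|-|v|$ is bounded, and $|g_{w'}'(x)|\le C|g_w'(x)|$. Choosing $\Omega'$ to contain $c$ and $c'$ proves (d) on $X'$. At points outside $X'$ the two maps agree and take values in $X'$.

\smallskip
\emph{Condition \textup{(d)} implies \textup{(a)} and \textup{(b)}.} By the ergodic theorem, $\chi(c)=\lim\frac1n\log|(f_c^n)'(x)|$ for almost every $x\in X$. This gives (b). For (a), take $\lambda=e^{\htop(f_c)}$ and the operator $\LL_c$ of the topological case. Then
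\[
	\int_X|(f_c^n)'|\,dx=\lambda^n\int_X\LL_c^n1\,dx .
\]
The functions $\LL_c^n1$ are bounded in $BV$ and have $\mu_c$-integral $1$. Since $\mu_c$ is a continuous functional, the last integral is bounded above and away from zero. So $\htop(f_c)$ is the growth rate of the left side, which by (d) does not depend on $c$.\hfill$\square$

\subsection{Smoothness or finiteness}\label{sec:finite}

Assume now that (c) holds, and let $\mu$ be the measure defining $\psi$. For $\eta>0$, let $\HH_\eta$ be the set of maps $g_{w'}\circ g_w^{-1}$, where $|w|=|w'|=n\ge1$ and both $g_w$ and $g_{w'}$ are defined on a common interval of $\mu$-measure $\eta\lambda^{-n}$. In the coordinate $\psi$ these maps are restrictions of isometries of the line or the circle. We identify two of them when the isometries are equal.

\begin{lem}\label{finite}
If $\HH_\eta$ is infinite for some $\eta$, then $\psi$ is a $C^2$ diffeomorphism.
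\end{lem}

\begin{proof}
We work in the original coordinate. Each $h\in\HH_\eta$ maps an interval of $\mu$-measure $\eta$ onto another such interval, and the lengths of these intervals are bounded below. By \eqref{distortion}, $|h'|$ is bounded above and away from zero, and $|h''|$ is bounded. So some sequence of distinct elements converges in $C^1$ on a common interval. Composing each term with the inverse of the next, we obtain an open interval $V\subset X'$ and $\mu$-preserving maps $h_k$ that converge to the identity in $C^1(V)$. For large $k$, each $h_k$ is a nonzero translation in the coordinate $\psi$.

Follow an infinite path from a point of $V$, with orbit $(x_n)$. Choose $n<l$ such that $n$ and $l-n$ are large and $|x_n-x_l|<\varepsilon/4$, and let $v$ be the part of the path between these times. By \eqref{space}, the inverse of $g_v$ contracts $B(x_l,\varepsilon)$ into $B(x_n,\varepsilon/4)$. So $g_v$ has a repelling fixed point $z_0$ there. Also by \eqref{space}, the first $n$ steps of the path map a subinterval of $V$ onto $B(x_n,\varepsilon)$. After conjugating by this map, we may assume that $V$ is a neighborhood of $z_0$. After doubling $v$, we may assume that $g_v$ is increasing.

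Let $y$ be a Koenigs coordinate at $z_0$, so that $g_v(y)=\Lambda y$ with $\Lambda>1$. This coordinate is $C^2$, because the geometric series for its nonlinearity converges uniformly. Let $M(y)$ be the signed $\mu$-measure of the interval from $0$ to $y$. Then $M(\Lambda y)=\lambda^{|v|}M(y)$, and we use this equation to extend $M$ to $\R$.

The function $M(h_k(y))-M(y)$ is a nonzero constant on a fixed neighborhood of $0$. So $h_k(0)\ne0$, and $h_k(0)\to0$. Pass to a subsequence and choose $j_k\to\infty$ with $\Lambda^{j_k}h_k(0)\to a\ne0$. Since $h_k'\to1$ uniformly,
\[
	\Lambda^{j_k}h_k(\Lambda^{-j_k}y)\longrightarrow y+a
\]
locally uniformly on $\R$. Hence $M(y+a)-M(y)$ is constant. The numbers $a$ with this property form a closed subgroup of $\R$ that is invariant under division by $\Lambda$. This subgroup is all of $\R$, so $M$ is linear. Thus $\psi$ is a $C^2$ diffeomorphism near $z_0$.

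The property of being a local $C^2$ diffeomorphism passes forward and backward along paths, because $\psi$ conjugates the branches to affine maps. Take $c\in\Omega'$. By (T), every point of $Y_c$ in $X'$ is the end of a path starting in a given small closed interval near $z_0$. Every point of $X$ is carried to such a point of $Y_c$ by a composition of branches. So $\psi$ is a $C^2$ diffeomorphism everywhere.
\end{proof}

\subsection{Proof of Theorem~\ref{main-rigid}}\label{sec:rigid}

Assume that $\psi$ is not a $C^2$ diffeomorphism, so that every $\HH_\eta$ is finite. In this subsection, lengths and slopes refer to the coordinate $\psi$, and $\mm$ denotes the original Lebesgue measure. It suffices to prove matching for $\mm^p$-almost every interior point of $\Omega'$.

A \emph{chart of order $n$ at $x$} is the germ at $x$ of $g_w$, where $w$ is a path of length $n$ from $x$. By \eqref{space}, there is $\eta>0$ such that every such chart is defined on $B(x,2\eta\lambda^{-n})$. With $K=\#\HH_\eta$, we have:
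\begin{enumerate}[\quad(F1)]
\item if $A$ and $A'$ are charts of the same order at $x$, then $A'A^{-1}\in\HH_\eta$;
\item the charts of order $n$ at the points of an interval of length $\eta\lambda^{-n}$ come from at most $K$ affine maps.
\end{enumerate}
A chart enlarges any small ball centered in $X'$ to a definite size, with bounded distortion of $\mm$. So $\mm$ is a doubling measure on $X'$. In particular, there is $\beta>0$ such that $\mm(V')\le C(|V'|/|V|)^\beta\mm(V)$ for intervals $V'\subset V$, and the Lebesgue density theorem holds for $\mm^p$.

Let $\GG$ be the set of germs of compositions of the branches and their inverses. These germs come from countably many affine maps. Call $c$ \emph{independent} if every germ in $\GG$ that sends a cut to a cut is the identity. Almost every parameter is independent.

\begin{lem}\label{typical}
Almost every $c\in\Omega'$ has the following property. Let $P,P'\in\GG$ be germs at a cut $c_i$, with slopes $\pm\lambda$ and values in $X'$. Suppose that the isometries $(f_c^nP')(f_c^nP)^{-1}$, $n\ge0$, all lie in $\HH_\eta$. If $P$ and $P'$ do not merge at $c_i$ under $f_c$, then they merge at no point of some neighborhood of $c_i$.
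\end{lem}

\begin{proof}
There are countably many choices, so we may fix $i$ and the affine maps $P,P'$. We consider parameters for which $c_i$ lies in their common domain and $P(c_i),P'(c_i)\in X'$. Call $n$ \emph{$\delta$-good} for $c$ if, for every $l\le n$, the points $f_c^lP(c_i)$ and $f_c^lP'(c_i)$ are at distance at least $\delta\lambda^{l-n}$ from all cuts.

Fix $l$, and let only $c_i$ vary, in an interval of length $\eta\lambda^{-l-1}$. By (F2), the point $f_c^lP(c_i)$ is the value at $c_i$ of one of at most $K$ affine maps of slope $\pm\lambda^{l+1}$. The cuts move with speed $0$ or $1$. So the values of $c_i$ for which this point is within $\rho$ of a cut lie in boundedly many intervals of length $C\rho\lambda^{-l}$. It follows that the set of all such parameters has measure at most $C\rho^\beta$, and likewise for $P'$.

Take $\rho=\delta\lambda^{l-n}$ and sum over $l\le n$. The parameters for which $n$ is not $\delta$-good have measure at most $C\delta^\beta$, uniformly in $n$. By Fatou's lemma, for almost every $c$ there is $\delta>0$ such that infinitely many $n$ are $\delta$-good.

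Let $\mathcal Z$ be the set of parameters $c$ for which $P$ and $P'$ do not merge at $c_i$ under $f_c$. Let $c$ be a density point of $\mathcal Z$ that has infinitely many $\delta$-good times and satisfies the hypotheses of the lemma. For a good $n$, put $r_n=\delta\lambda^{-n-1}/3$. Suppose that $c'$ is within $r_n$ of $c$ in every coordinate, and that $x$ is within $r_n$ of $c_i$. Then the first $n$ steps of the $f_{c'}$-orbits of $P(x)$ and $P'(x)$ avoid the cuts. They follow words $w$ and $w'$ that depend on neither $c'$ nor $x$.

The map $g_wP$ sends $B(c_i,r_n)$ onto a ball $B(y_n,\delta/3)$, and $g_{w'}P'=h_ng_wP$ with $h_n\in\HH_\eta$. Along a subsequence of good times, $h_n=h$ is constant and $y_n\to y$.

Suppose that $\id$ and $h$ merge under $f_c$ at some point $z\in B(y,\delta/6)$. By openness, they merge under $f_{c'}$ on a fixed neighborhood $U$ of $z$, for all $c'$ near $c$. For large $n$, the parameters $c'$ within $r_n$ of $c$ with $g_wP(c_i')\in U$ then lie outside $\mathcal Z$. Since $\mm$ is doubling, they fill a definite proportion of the cube of radius $r_n$ around $c$. This contradicts the choice of $c$ as a density point.

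So $\id$ and $h$ merge nowhere in $B(y,\delta/6)$. For large $n$ this ball is a neighborhood of $y_n$, and hence $P$ and $P'$ merge nowhere near $c_i$.
\end{proof}

Let $c$ be an independent interior point of $\Omega'$ with the property in Lemma~\ref{typical}, and write $f=f_c$. A \emph{clique} on an open interval $V$ is a list of maps $A_1,\dots,A_k$ that are charts of one order at every point of $V$, no two of which merge at any point of $V$. A single chart is a clique, and $k\le K$ by (F2). Take a clique with $k$ as large as possible, and fix a cut $c_i$.

By (T), there are $x^*\in V$ and a word $w$ of some length $n$ such that $g_wA_1(x^*)=c_i$, where $w$ is the $f$-itinerary of the points on one side of $A_1(x^*)$. Let $l\le n$ be the first time at which one of the points $f^lA_j(x^*)$ is a cut. By independence, $f^lA_j=g_wA_1$ near $x^*$ for every such $j$. Comparing slopes gives $l=n$. Then $j=1$, since otherwise $A_j$ and $A_1$ would merge at $x^*$. Replace each $A_j$ by $f^nA_j$ and shrink $V$. We obtain a clique of size $k$ in which $A_1(x^*)=c_i$ and no other $A_j(x^*)$ is a cut.

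Near $x^*$, consider the $k+1$ charts
\[
	B^-=g_i^-A_1,\qquad B^+=g_i^+A_1,\qquad B_j=fA_j\quad(2\le j\le k).
\]
No two of the $B_j$ merge at $x^*$. The chart $B^-$ equals $fA_1$ on one side of $x^*$, so it merges with no $B_j$ on that side. By openness, it merges with no $B_j$ at $x^*$. The same is true of $B^+$.

Suppose that $c_i$ does not have neutral matching. Then $B^-$ and $B^+$ do not merge at $x^*$ either. For any two $B,B'$ of the $k+1$ charts, apply Lemma~\ref{typical} to $P=BA_1^{-1}$ and $P'=B'A_1^{-1}$. Its hypothesis on the isometries holds by (F1). We find that the $k+1$ charts form a clique on a neighborhood of $x^*$, contrary to the choice of $k$. So every cut has neutral matching. This holds for almost every parameter, and it is an open condition.

It remains to prove that $\lambda$ is an algebraic integer. Take an independent parameter at which all cuts match, and let $\phi$ be the fixed function of the topological case. It vanishes near the boundary of $X$ and satisfies
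\begin{equation}\label{eigen}
	\lambda\phi(y)=\sum_{f(x)=y}\phi(x).
\end{equation}
Differentiate \eqref{eigen} and iterate. After $n$ steps the remainder has total mass at most $\lambda^{-n}\var\phi$, so
\[
	d\phi=\sum_i\sum_{n\ge1}\lambda^{-n}\Big(\sigma_{i,n}^+\,\phi(c_i^+)\,\delta_{f^n(c_i^+)}-\sigma_{i,n}^-\,\phi(c_i^-)\,\delta_{f^n(c_i^-)}\Big).
\]
Here $\sigma_{i,n}^\pm\in\{1,-1\}$ is the orientation of $f^n$ on the corresponding side of $c_i$. By independence, $d\phi$ has no atom at a cut, so $\phi(c_i^+)=\phi(c_i^-)$. By matching, the terms with large $n$ cancel. Thus $\phi$ is a step function. Its finitely many values generate a nonzero, finitely generated subgroup of $\R$, which by \eqref{eigen} is mapped into itself by multiplication by $\lambda$. Hence $\lambda$ is an algebraic integer.\hfill$\square$

\section{Further remarks and open questions}

\subsection{The golden square}

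Proposition~\ref{matching} gives the proof by matching that was sought in~\cite[Section~3.3]{AKU} for the main theorem of that paper. Let $T(x)=x+1$ and $S(x)=-1/x$, and let $f_{a,b}$ equal $T$ for $x<a$, $S$ for $a\le x<b$, and $T^{-1}$ for $x\ge b$. The map $f=f_{-1,1}$ is transitive and Markov, with entropy $\log\frac{1+\sqrt5}2$. For $\frac12<x<1$,
\[
	f^2(Sx)=STSx=\frac{x}{1-x}=T^{-1}ST^{-1}x=f^2(T^{-1}x),
\]
and the intermediate points are not cuts. So $S$ and $T^{-1}$ merge under $f$ at every point of $(\frac12,1)$. By symmetry, $T$ and $S$ merge at every point of $(-1,-\frac12)$. The entropy is therefore $\log\frac{1+\sqrt5}2$ on all of $[-1,-\frac12]\times[\frac12,1]$.

\subsection{A piecewise affine family}

The plateaus found in~\cite{BORG} were studied in~\cite{BCMP} in the family
\[
	Q_\gamma(x)=\begin{cases}x+1&\text{if }x\le\gamma,\\ 1+s(1-x)&\text{if }x>\gamma.\end{cases}
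\]
Let $s>2$ and $\gamma\ne0$. Put $v=\max\{\gamma+1,\,1+s(1-\gamma)\}$ and $u=1+s(1-v)$. Finitely many images of $(\gamma,\gamma+1)$ fill the invariant set
\[
	Y_\gamma=[u,v]\quad\text{if }\gamma>0,\qquad Y_\gamma=[u,\gamma+1]\cup[1-s\gamma,v]\quad\text{if }\gamma<0 .
\]
The only recurrent point that can lie outside $Y_\gamma$ is the fixed point $1$.

Consider the image of an interval $V\subset(\gamma,\infty)$. If it contains two points of $\{\gamma,\gamma-1,\dots\}$, then its orbit covers $(\gamma,\gamma+1)$. Otherwise a piece of length at least $s|V|/2$ returns to $(\gamma,\infty)$ without being cut. Since $s>2$, the first case must eventually occur. Moreover, the boundary points of $Y_\gamma$ are eventually mapped to its interior. So (T) and (E) hold for nearby parameters on a suitable neighborhood $X$ of $Y_\gamma$.

The conjugacy $\psi$ cannot be a $C^2$ diffeomorphism here. If it were, $q=\psi''/\psi'$ would satisfy $q=(q\circ Q_\gamma^n)\cdot(Q_\gamma^n)'$, and so would vanish on $Y_\gamma$. Then $\psi$ would be affine on the component of $Y_\gamma$ that contains $\gamma$ and $\gamma+1$, and the branch $x+1$ would force $\lambda=1$.

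Corollary~\ref{plateaus} now shows that, for $s>2$ and away from $\gamma=0$, the plateaus of the Lyapunov exponent are exactly the plateaus of the topological entropy, and almost every parameter in a plateau has neutral matching. If $s$ is transcendental, then distinct words give distinct affine maps, so there are no plateaus at all.

\subsection{Open questions}

Theorem~\ref{main-top} allows fixed cuts and neutral fixed points. The proofs of Theorems~\ref{main-smooth} and~\ref{main-rigid} do not, since they rely on \eqref{distortion} and \eqref{space}.

\begin{question}
Do Theorems~\ref{main-smooth} and~\ref{main-rigid} remain true when some cuts are fixed?
\end{question}

Neutral matching on an open dense set of parameters makes the entropy locally constant there, but this alone does not rule out a devil's staircase.

\begin{question}
Is there a real-analytic expanding family with neutral matching for almost every parameter and nonconstant topological entropy?
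\end{question}

\end{document}
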